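\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\phiv}{\boldsymbol{\phi}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mD}{\mathsf{D}}

\begin{document}

\title{A Short Proof of the Optimal Strategy for Quickest Search with Mixed Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Bayesian search for a sequence generated by a density $f_1$ among many sequences, each generated by either $f_0$ or $f_1$. The observer first scans sums of samples from pairs of sequences and then examines one pair more closely. Geng, Xu and Lai found the optimal stopping, switching and decision rules for this problem by means of multiple stopping theory and two finite horizon dynamic programs. In this paper, we give a short, self-contained proof of their theorem. The two stages are treated as one problem with five moves. The optimal cost is defined directly as an infimum of linear functions of the prior, which makes it concave. One cycle of three inequalities then gives both optimality equations and the optimality of all the rules. The proof needs no martingale theory, finite horizon optimization, fixed point theorem or selection theorem. The same argument covers the multi-stage search that mixes $2^K$ sequences.
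\end{abstract}

\section{Introduction}\label{sec:intro}

Quickest search over multiple sequences was introduced in \cite{Lai11} as a variant of Wald's sequential testing problem \cite{Wald45}. Each of many independent sequences is generated by one of two known densities $f_0$ and $f_1$, and an observer wants to locate a sequence of the second kind with few samples and a small probability of error. When one sequence is sampled at a time and abandoned sequences are never revisited, the cumulative sum test is optimal \cite{Lai11}. Correlated sequences are treated in \cite{Heydari16}. The recent paper \cite{KRZ26} shows that, for independent sequences, nothing is gained from a fresh start by allowing revisits.

Geng, Xu and Lai \cite{GXL13,GXL13c} let the observer mix sequences; see \cite{GXL16} for a later version devoted to spectrum sensing. In a scanning stage the observer sees the sum of samples from two sequences and may discard both at once. In a refinement stage it samples one member of the retained pair and finally claims one of the two. The main theorem of \cite{GXL13} identifies the four optimal rules: when to end the scan, when to switch pairs, when to end the refinement, and which sequence to claim.

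The proof in \cite{GXL13} has four parts. The terminal rule is found by a change of measure. The problem is then split in two by a submartingale argument modeled on \cite{KQR11}. Finally, each of the two stages is solved over a finite horizon, with separate inductions for the sufficiency of the posterior and for concavity, before the horizon is sent to infinity. Finite horizon approximation is also the usual route to concavity in related problems \cite{DGP08,EW21}. Alternatively, one can appeal to general theories of undiscounted dynamic programming. These rest on measurable selection theorems \cite{BS78} or on fixed point results in ordered spaces \cite{PSY26}, and concavity must still be proved separately.

In this paper, we prove the theorem without any of these tools. Let $W$ be the infimum of the costs of all strategies, as a function of the prior. It is concave, and hence measurable, because the cost of each strategy is linear in the prior. Let $m$ be the least cost of making one move and then paying $W$, and call a strategy greedy if it always makes such a move. The proof is the cycle
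\[
W\;\le\;\text{cost of the greedy strategy}\;\le\;m\;\le\;W .
\]
The first inequality is the definition of $W$. The last follows by looking at the first move of an arbitrary strategy, and the middle one follows from the last by a short induction. Since the cycle closes, $W$ satisfies the optimality equation and the greedy strategy is optimal. We count a change of stage as part of the next move, so the cycle is needed only once, whatever the number of stages.

The ingredients are classical. Viewing the Bayes risk as an infimum of linear functions goes back to Arrow, Blackwell and Girshick \cite{ABG49}. Bounding the cost of a greedy strategy by a supersolution is a basic step of Strauch's negative dynamic programming \cite{Strauch66}. Unnormalized posteriors are standard for partially observed models \cite{Krish16}. The conference paper \cite{GXL13c}, which omits most proofs, already separates the two stages by conditioning. Our contribution is to arrange these ideas into a complete elementary proof of the theorem of \cite{GXL13}. The asymptotic analysis of a suboptimal low complexity algorithm in \cite[Section IV]{GXL13} is a separate result, which we do not revisit.

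Section \ref{sec:model} reviews the model and states the theorem. Section \ref{sec:proof} gives the new argument, and Section \ref{sec:ext} applies it to the multi-stage search. Section \ref{sec:conc} concludes the paper.

\section{Quickest Search with Mixed Observations}\label{sec:model}

\subsection{Review: Problem Formulation}

Each sequence $s=1,2,\ldots$ has a hidden label in $\{0,1\}$. The labels are independent and equal $1$ with probability $\pi_0\in(0,1)$. Given the labels, all samples $Y_k^s$ are independent, and those of a sequence with label $b$ have density $f_b$. The sum of samples from two sequences has density $g_0$, $g_1$ or $g_2$, where the subscript counts the labels equal to $1$. We take these five densities to be finite Borel functions with respect to one $\sigma$-finite measure on $\mathbb{R}$, written $dz$. Nothing else is assumed about them.

In the scanning stage, the observer holds a pair $(s_k^1,s_k^2)$ at time $k$ and sees
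\[
Z_k=Y_k^{s_k^1}+Y_k^{s_k^2}.
\]
Let $\mathcal{F}_k=\sigma(Z_1,\ldots,Z_k)$. The scan ends at an $\{\mathcal{F}_k\}$-stopping time $\tau_0\ge0$. Before that, an $\mathcal{F}_k$-measurable variable $\phi_k$ determines whether the next observation comes from the same pair ($\phi_k=0$) or from two unused sequences ($\phi_k=1$). We write $\phiv=(\phi_k)$.

In the refinement stage, the observer sees the samples $X_j=Y_{\tau_0+j}^{s_{\tau_0}^1}$ of the first member of the pair. Let $\mathcal{G}_j$ be generated by $\mathcal{F}_{\tau_0}$ and $X_1,\ldots,X_j$. The refinement ends at a $\{\mathcal{G}_j\}$-stopping time $\tau_1\ge0$. The observer then claims member $\delta\in\{1,2\}$ of the pair, where $\delta$ is $\mathcal{G}_{\tau_1}$-measurable. An error occurs if that member has label $0$. For a fixed $c>0$, the problem is
\begin{equation}\label{eq:problem}
\inf_{\tau_0,\phiv,\tau_1,\delta}\;c\,\E[\tau_0+\tau_1]+P(\text{error}).
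\end{equation}
A strategy that may never stop has infinite cost. Whenever $\tau_0$ or $\tau_1$ is given in advance, we therefore assume that it is almost surely finite.

\subsection{Optimal Solution}

Let $\theta=(\theta^1,\theta^2)$ be the labels of the pair currently held. For the scanning stage, define
\[
p_k=(p_k^{11},p_k^{mix})=\big(P(\theta=11\,|\,\mathcal{F}_k),\;P(\theta^1\neq\theta^2\,|\,\mathcal{F}_k)\big).
\]
This statistic starts at $p_0=(\pi_0^2,\,2\pi_0(1-\pi_0))$ and takes values in the triangle $\mathcal{P}=\{p\in[0,1]^2:p^{11}+p^{mix}\le1\}$. With each $p\in\mathcal{P}$ we associate the following law of $\theta$, with coordinates in the order $00,01,10,11$:
\[
\bar x(p)=\big(1-p^{11}-p^{mix},\;p^{mix}/2,\;p^{mix}/2,\;p^{11}\big).
\]
For the refinement stage, let $r_j$ be the law of $\theta$ given $\mathcal{G}_j$. For any law $r$ of $\theta$, put
\[
q_1(r)=r^{10}+r^{11},\qquad q_2(r)=r^{01}+r^{11},\qquad h(r)=1-\max\{q_1(r),q_2(r)\}.
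\]

The following theorem collects Theorems 3.1, 3.3, 3.5 and 3.8 of \cite{GXL13}, together with Lemmas 3.2, 3.4 and 3.7 and Remark 3.6 of that paper.

\begin{thm}\label{thm:main}
There are concave functions $V$, defined on the laws of $\theta$, and $U$, defined on $\mathcal{P}$, both with values in $[0,1]$, for which the statements below hold. Here $v(p)=V(\bar x(p))$ and
\[
\Phi_c(p)=\E[U(p_{k+1})\,|\,p_k=p,\,\phi_k=0],\qquad
\Phi_s=\E[U(p_{k+1})\,|\,p_k=p,\,\phi_k=1].
\]
\begin{enumerate}
\item (Terminal decision.) Given any $\tau_0,\phiv,\tau_1$, the error probability is minimized by taking $\delta^*=1$ if $q_1(r_{\tau_1})>q_2(r_{\tau_1})$ and $\delta^*=2$ otherwise. The minimum is $\E[h(r_{\tau_1})]$.

\item (Refinement.) The function $V$ satisfies
\begin{equation}\label{eq:V}
V(r)=\min\big\{h(r),\;c+\E[V(r_{j+1})\,|\,r_j=r]\big\}.
\end{equation}
Given any $\tau_0,\phiv$, every $\tau_1$ satisfies
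\begin{equation}\label{eq:refine}
\E[c\tau_1+h(r_{\tau_1})\,|\,\mathcal{F}_{\tau_0}]\ge v(p_{\tau_0})\quad\text{a.s.},
\end{equation}
with equality for $\tau_1^*=\inf\{j\ge0:h(r_j)\le c+\E[V(r_{j+1})\,|\,r_j]\}$.

\item (Reduction.) The value of \eqref{eq:problem} is
\begin{equation}\label{eq:reduced}
U(p_0)=\inf_{\tau_0,\phiv}\E[c\tau_0+v(p_{\tau_0})].
\end{equation}

\item (Scanning.) The function $U$ satisfies
\begin{equation}\label{eq:U}
U(p)=\min\big\{v(p),\;c+\min\{\Phi_c(p),\Phi_s\}\big\}.
\end{equation}
The infimum in \eqref{eq:reduced} is attained by
\[
\tau_0^*=\inf\{k\ge0:U(p_k)=v(p_k)\},\qquad
\phi_k^*=\mathbf{1}_{\{\Phi_c(p_k)>\Phi_s\}},
\]
and $(\tau_0^*,\phiv^*,\tau_1^*,\delta^*)$ is optimal for \eqref{eq:problem}.

\item (Regions.) The functions $v$ and $\Phi_c$ are concave with values in $[0,1]$. Moreover, $v(1,0)=U(1,0)=0$, $v(0,0)=1$, and $\Phi_s$ is the constant $\Phi_c(p_0)$. The optimal scan ends when $p_k$ first enters the nonempty region $R_\tau=\{U=v\}$. Until then, it switches exactly when $p_k$ lies in the convex region $R_\phi=\{\Phi_c>\Phi_s\}$.
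\end{enumerate}
\end{thm}

\begin{proof}
The theorem is read off from Proposition \ref{prop:key} below; the details are in Appendix \ref{app:main}.
\end{proof}

\begin{rmk}
The paragraph preceding Theorem 3.8 of \cite{GXL13} defines $R_\phi$ by the opposite inequality. The definition above is the one that agrees with the switching rule in Theorem 3.5 of that paper. The same paragraph describes $R_\phi$ and its complement as connected. For $R_\phi$ this follows from convexity. For the complement it is not part of any theorem in \cite{GXL13}, and we neither use nor assert it.
\end{rmk}

\section{New Proof Based on the First Move}\label{sec:proof}

\subsection{Moves, Strategies and Costs}

We describe the state of knowledge by a vector of weights $x=(x^{00},x^{01},x^{10},x^{11})\in[0,\infty)^4$, whose sum $|x|$ need not be $1$. A fresh pair has weights $x_0=\bar x(p_0)$. At each step, the observer makes one of the five moves in Table \ref{tab:moves}.

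\begin{table}[h]
\centering
\caption{The five moves, in the order used to break ties}\label{tab:moves}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|c|}
\hline
Move $a$ & Meaning & Loss or update & Next stage $i(a)$\\ \hline
$\mD_2$ & claim the second member & $\ell_a(x)=x^{00}+x^{10}$ & --\\
$\mD_1$ & claim the first member & $\ell_a(x)=x^{00}+x^{01}$ & --\\
$\mR$ & observe the first member alone & $(M_a(z)x)^\theta=f_{\theta^1}(z)\,x^\theta$ & $1$\\
$\mC$ & observe the sum from the current pair & $(M_a(z)x)^\theta=g_{\theta^1+\theta^2}(z)\,x^\theta$ & $0$\\
$\mS$ & take a fresh pair and observe its sum & $M_a(z)x=|x|\,M_{\mC}(z)x_0$ & $0$\\ \hline
\end{tabular}
\end{table}

The first two moves are \emph{claims}. They end the search, and they cost $1$ if wrong and $0$ otherwise. The other three are \emph{observing moves}, and each costs $c$. If the labels have law $x$ before an observing move $a$, then $(M_a(z)x)^\theta$ is the joint density of the observation $z$ and of the labels $\theta$ held after the move. Each $M_a(z)$ is linear on $[0,\infty)^4$, and $\int|M_a(z)x|\,dz=|x|$.

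The moves available in stage $1$ (refinement) and in stage $0$ (scanning) are
\[
A_1=\{\mD_2,\mD_1,\mR\},\qquad A_0=A_1\cup\{\mC,\mS\}.
\]
A \emph{strategy for stage $i$} is a sequence $\sigma=(\sigma_0,\sigma_1,\ldots)$ of Borel maps, where $\sigma_n(z_1,\ldots,z_n)$ is the move made after $n$ observations. We require that $\sigma_0\in A_i$ and that the move following an observing move $a$ lie in $A_{i(a)}$. Let $\Sigma_i$ be the set of these strategies.

The elements of $\Sigma_0$ are exactly the quadruples $(\tau_0,\phiv,\tau_1,\delta)$: the time $\tau_0$ counts the moves $\mC$ and $\mS$, and $\tau_1$ counts the moves $\mR$. If $\sigma$ begins with an observing move $a$ that yields $z$, its continuation $\sigma^z=(\sigma_1(z),\sigma_2(z,\cdot),\ldots)$ belongs to $\Sigma_{i(a)}$.

Let $\E_\theta$ denote expectation when the initial pair has labels $\theta$. With the convention $0\cdot\infty=0$, define
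\[
J(\sigma,x)=\sum_\theta x^\theta\,\E_\theta[\text{total cost of }\sigma].
\]
Define $J_n(\sigma,x)$ in the same way, but charge only the first $n$ moves. Then $J_0=0$, and $J_n\uparrow J$ by monotone convergence.

Given the labels held after the first move, the later samples and the unused sequences are independent of the first observation and are distributed as at the start. Conditioning on that observation and those labels therefore gives, for $a=\sigma_0$,
\begin{equation}\label{eq:first}
J_{n+1}(\sigma,x)=
\begin{cases}
\ell_a(x), & a\text{ a claim},\\[1mm]
c|x|+\displaystyle\int J_n\big(\sigma^z,M_a(z)x\big)\,dz, & a\text{ an observing move}.
\end{cases}
\end{equation}
Letting $n\to\infty$ gives the same identity with $J$ on both sides.

\subsection{Optimality of the Greedy Strategy}

The optimal cost in stage $i$ is
\[
W_i(x)=\inf_{\sigma\in\Sigma_i}J(\sigma,x).
\]
An immediate claim is always allowed, so $0\le W_i(x)\le|x|$. Each $J(\sigma,\cdot)$ is additive and positively homogeneous. Hence $W_i$ is superadditive and positively homogeneous, and so it is concave.

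A finite concave function on a relatively open convex set is continuous \cite[Theorem 10.1]{Rock70}. Thus $W_i$ is continuous on each of the finitely many sets obtained by prescribing which coordinates of $x$ vanish. In particular, $W_i$ is Borel, and we may define
\[
Q_a(x)=
\begin{cases}
\ell_a(x), & a\text{ a claim},\\[1mm]
c|x|+\displaystyle\int W_{i(a)}\big(M_a(z)x\big)\,dz, & a\text{ an observing move},
\end{cases}
\qquad\quad m_i(x)=\min_{a\in A_i}Q_a(x).
\]

The \emph{greedy strategy} $\gamma_{i,x}$ makes the first move $a\in A_i$, in the order of Table \ref{tab:moves}, for which $Q_a(x)=m_i(x)$. If this move yields an observation $z$, the strategy continues as $\gamma_{i(a),\,M_a(z)x}$. There are finitely many $Q_a$ and each is Borel, so every greedy move is a Borel function of $x$ and the past observations. Hence $\gamma_{i,x}\in\Sigma_i$. By homogeneity, the greedy move does not change when $x$ is multiplied by a positive number.

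\begin{prop}\label{prop:key}
For every stage $i$ and every $x$,
\[
W_i(x)=J(\gamma_{i,x},x)=m_i(x).
\]
\end{prop}

\begin{proof}
We show that $W_i(x)\le J(\gamma_{i,x},x)\le m_i(x)\le W_i(x)$. The first inequality holds by the definition of $W_i$.

For the last inequality, let $\sigma\in\Sigma_i$ have first move $a$. If $a$ is an observing move, then $J(\sigma^z,\cdot)\ge W_{i(a)}$ for every $z$. For either kind of move, \eqref{eq:first} thus gives $J(\sigma,x)\ge Q_a(x)\ge m_i(x)$. Taking the infimum over $\sigma$ yields $m_i\le W_i$.

For the middle inequality, we prove by induction on $n$ that $J_n(\gamma_{i,x},x)\le m_i(x)$ for all $i$ and $x$. The case $n=0$ is clear. Assume the bound for $n$, and let $a$ be the first move of $\gamma_{i,x}$. If $a$ is a claim, then $J_{n+1}(\gamma_{i,x},x)=\ell_a(x)=m_i(x)$. Otherwise, \eqref{eq:first}, the induction hypothesis and the inequality $m_{i(a)}\le W_{i(a)}$ give
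\[
J_{n+1}(\gamma_{i,x},x)
\le c|x|+\int m_{i(a)}\big(M_a(z)x\big)\,dz
\le Q_a(x)=m_i(x).
\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Computation of the Cost Functions}

In \cite{GXL13}, the functions $V$ and $U$ are obtained as limits of finite horizon iterations. The next lemma is not needed for Theorem \ref{thm:main}. It shows that our functions coincide with those limits, and it bounds the error of the iteration. Its proof is a familiar ratio argument for monotone concave operators; compare \cite{Du90}.

\begin{lem}\label{lem:iter}
Let $T$ be the operator defined by the right side of \eqref{eq:V}, or by the right side of \eqref{eq:U} with $v$ held fixed. For all Borel functions $u,u'$ with values in $[0,1]$,
\[
|T^nu-T^nu'|\le(1+c)^{-n}.
\]
Hence $V$ and $U$ are the only such solutions of \eqref{eq:V} and \eqref{eq:U}. They are the uniform limits of the corresponding iterations started from $h$ and $v$.
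\end{lem}

\begin{proof}
The argument is given in Appendix \ref{app:iter}.
\end{proof}

\section{Extension: Multi-stage Search}\label{sec:ext}

Section V of \cite{GXL13} considers a scan over sums of $2^K$ sequences, followed by $K$ refinement stages. In each refinement stage, the observer samples the sum over the first half of the remaining candidates, stops, and keeps one of the two halves. Proposition \ref{prop:key} solves this problem as well, once the table of moves is changed.

The weights are now indexed by $\theta\in\{0,1\}^{2^K}$, and $x_0$ is the product prior. We choose $dz$ to dominate the laws of all the finitely many sums involved. Call a set of positions a \emph{block} if it arises from $B_0=\{1,\ldots,2^K\}$ by repeated halving. Write $B'$ and $B''$ for the first and second halves of a block $B$ with $|B|\ge2$. The stages are the scanning stage $0$ and the blocks, and there are three kinds of moves.
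\begin{itemize}
\item The claim $\mD_l$ of position $l$ has loss $\sum_{\theta:\,\theta^l=0}x^\theta$.
\item The move $\mR_B$, for $|B|\ge2$, narrows the candidates to $B$, observes the sum over $B'$, and leads to stage $B$. It multiplies $x^\theta$ by the density of that sum under $\theta$.
\item The moves $\mC$ and $\mS$ are as before, with sums of $2^K$ samples.
\end{itemize}
The available moves, listed in the order used to break ties, are
\[
A_{\{l\}}=\{\mD_l\},\qquad A_B=A_{B'}\cup A_{B''}\cup\{\mR_B\},\qquad A_0=A_{B_0}\cup\{\mC,\mS\}.
\]
Keeping a half takes no time and reveals nothing, so it can be merged with the next observation or claim. Thus $\Sigma_0$ is exactly the set of multi-stage strategies.

\begin{cor}\label{cor:multi}
The optimal costs of the multi-stage search are concave and satisfy
\[
W_{\{l\}}=\ell_{\mD_l},\qquad
W_B=\min\{W_{B'},W_{B''},Q_{\mR_B}\},\qquad
W_0=\min\{W_{B_0},Q_{\mC},Q_{\mS}\}.
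\]
The following strategy, with all functions evaluated at the current posterior, is optimal. Scan until $W_0=W_{B_0}$, switching whenever $Q_{\mS}<Q_{\mC}$. With candidate set $B$, sample until $\min\{W_{B'},W_{B''}\}\le Q_{\mR_B}$. Then keep $B'$ if $W_{B'}\le W_{B''}$, and keep $B''$ otherwise.
\end{cor}

\begin{proof}
The concavity of the optimal costs and Proposition \ref{prop:key} use only three facts: the costs are linear in $x$, identity \eqref{eq:first} holds, and each stage has finitely many moves, including a claim. All three remain true here. The displayed equations are $W_i=m_i$ for the sets of moves above, and the strategy described is the greedy one.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have given an elementary proof of the optimal strategy for quickest search with mixed observations. Defining the optimal cost directly as an infimum supplies its concavity and measurability. A comparison with the greedy strategy then supplies the optimality equations and an optimal strategy together, for two stages or for any finite number of them.

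\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Put $V(r)=W_1(r)$ and $U(p)=W_0(\bar x(p))$. These functions are concave with values in $[0,1]$, since $W_0$ and $W_1$ are concave, $0\le W_i(x)\le|x|$, and $\bar x$ is affine.

We first relate the weights to the posteriors. Along any strategy in $\Sigma_0$, start from $x_0$ and set $x_{n+1}=M_a(z_{n+1})x_n$, where $a$ is the move that produces $z_{n+1}$. By induction on $n$, on the histories along which $n$ observations are taken, $x_n^\theta$ is the joint density of these observations and the current labels. Hence $|x_n|>0$ almost surely, and $x_n/|x_n|$ is the posterior law of $\theta$. This remains true at the stopping times, because the events $\{\tau_0=k\}$ and $\{\tau_0=k,\tau_1=j\}$ are determined by the observations made up to then. The moves $\mC$ and $\mS$ keep the weights of $01$ and $10$ equal. So the posterior is $\bar x(p_k)$ during the scan, and $r_0=\bar x(p_{\tau_0})$.

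If the posterior is $x$ and the observing move $a$ is made, the observation has density $|M_a(z)x|$. By homogeneity, the expected value of $W_i$ at the next posterior is
\[
\int W_i\!\left(\frac{M_a(z)x}{|M_a(z)x|}\right)|M_a(z)x|\,dz=\int W_i\big(M_a(z)x\big)\,dz,
\]
where both integrands are zero if $M_a(z)x=0$. Therefore
\begin{equation}\label{eq:dict}
\begin{aligned}
Q_{\mD_l}(r)&=1-q_l(r)\quad(l=1,2), & Q_{\mR}(r)&=c+\E[V(r_{j+1})\,|\,r_j=r],\\
Q_{\mC}(\bar x(p))&=c+\Phi_c(p), & Q_{\mS}(\bar x(p))&=c+\Phi_s .
\end{aligned}
\end{equation}

\emph{Part 1.} Given $\mathcal{G}_{\tau_1}$, a claim $\delta$ is wrong with probability $1-q_\delta(r_{\tau_1})$. This is at least $h(r_{\tau_1})$, with equality for $\delta^*$. Now take expectations.

\emph{Part 2.} By \eqref{eq:dict}, the identity $W_1=m_1$ is \eqref{eq:V}. Fix $\tau_0,\phiv,\tau_1$ and use $\delta^*$. Given the scanning observations, the labels have law $r_0$, and the remaining moves form a strategy $\sigma\in\Sigma_1$. The left side of \eqref{eq:refine} is its conditional expected cost, namely
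\[
J(\sigma,r_0)\ge W_1(r_0)=v(p_{\tau_0}).
\]
By Proposition \ref{prop:key}, equality holds for $\sigma=\gamma_{1,r_0}$. This choice is admissible because its moves are Borel functions of $r_0$ and the later observations. By \eqref{eq:dict} and the order of Table \ref{tab:moves}, it makes a claim as soon as $h(r_j)\le Q_{\mR}(r_j)$, and it chooses $\mD_1$ exactly when $q_1(r_j)>q_2(r_j)$. It is therefore $(\tau_1^*,\delta^*)$.

\emph{Part 3.} By Parts 1 and 2, the least cost achievable with given $\tau_0,\phiv$ is $\E[c\tau_0+v(p_{\tau_0})]$. The infimum of this quantity is thus the value of \eqref{eq:problem}, which is $W_0(x_0)=U(p_0)$ by definition.

\emph{Part 4.} Since $A_0=A_1\cup\{\mC,\mS\}$, Proposition \ref{prop:key} gives $W_0=\min\{W_1,Q_{\mC},Q_{\mS}\}$. By \eqref{eq:dict}, this is \eqref{eq:U}.

The moves of $A_1$ come first in Table \ref{tab:moves}. Hence the greedy strategy leaves the scan exactly when $W_0=W_1$, and from then on it acts as the greedy strategy of stage $1$. Before that, it chooses $\mS$ exactly when $Q_{\mS}<Q_{\mC}$. Thus $\gamma_{0,x_0}=(\tau_0^*,\phiv^*,\tau_1^*,\delta^*)$, and this strategy is optimal by Proposition \ref{prop:key}. Its cost is $U(p_0)\le1$, so $\E[\tau_0^*+\tau_1^*]\le1/c$ and both stopping times are almost surely finite. By Parts 1 and 2, its cost also equals $\E[c\tau_0^*+v(p_{\tau_0^*})]$, so the infimum in \eqref{eq:reduced} is attained.

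\emph{Part 5.} The function $v=W_1\circ\bar x$ is concave with values in $[0,1]$. The function
\[
\Phi_c(p)=\int W_0\big(M_{\mC}(z)\bar x(p)\big)\,dz
\]
is an integral of concave functions of $p$, and it lies between $0$ and $\int|M_{\mC}(z)\bar x(p)|\,dz=1$. Since $M_{\mS}(z)\bar x(p)=M_{\mC}(z)\bar x(p_0)$, we have $\Phi_s=\Phi_c(p_0)$.

At $p=(1,0)$ an immediate claim is free, so $v(1,0)=U(1,0)=0$ and $(1,0)\in R_\tau$. At $p=(0,0)$ a strategy in $\Sigma_1$ either errs or never stops, so $v(0,0)=1$. The description of the optimal scan by $R_\tau$ and $R_\phi$ restates Part 4. Finally, $R_\phi$ is a strict superlevel set of a concave function and is therefore convex. \qed

\section{Proof of Lemma \ref{lem:iter}}\label{app:iter}

In both cases $Tu=\min\{b,\;c+\min_aP_au\}$, where $b$ is $h$ or $v$, and the $P_a$ are one or two Markov kernels. So $T$ maps Borel functions with values in $[0,1]$ to functions of the same kind.

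Suppose that $u\ge(1-\varepsilon)u'$ for some $\varepsilon\in[0,1]$, and put $t=P_au'$. Since $t\le1$, we have $t\le(c+t)/(1+c)$. Hence
\[
c+P_au\;\ge\;c+t-\varepsilon t\;\ge\;\Big(1-\frac{\varepsilon}{1+c}\Big)(c+P_au').
\]
As $b\ge0$, taking minima gives $Tu\ge\big(1-\frac{\varepsilon}{1+c}\big)Tu'$.

The supposition always holds with $\varepsilon=1$. Iterating, we obtain $T^nu\ge(1-(1+c)^{-n})T^nu'$, and so $T^nu'-T^nu\le(1+c)^{-n}$. Exchanging $u$ and $u'$ proves the bound. The remaining assertions follow by taking $u'$ to be the fixed point $V$ or $U$. \qed

\end{document}
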